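\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}

\title{Quantized blow-up rates for semilinear heat equations\\ with exponential nonlinearities in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study radially nonincreasing solutions of $u_t=\Delta u+f(u)$ in a disc when $f$ is supercritical in the sense of Trudinger and Moser, e.g., $f(u)=e^{u^q}$ $(q>2)$ or $f(u)=e^{e^u}$. Let $F(u)=\int_u^\infty ds/f(s)$. We prove that every solution blowing up at time $T$ satisfies $F(\|u(t)\|_\infty)=(T-t)^{\alpha_j+o(1)}$ for one member of an explicit sequence $1=\alpha_1<\alpha_2<\cdots\to\infty$, and that every member occurs. The sequence depends on $f$ only through the growth exponent $B$ of Fujishima--Ioku--Ruf--Terraneo \cite{FIRT}. We also prove that global solutions are bounded.
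\end{abstract}

\noindent{\small{\bf Keywords}: semilinear heat equation, blow-up rates, bubble towers, two dimensions, exponential nonlinearities\\
{\bf 2020 MSC}: 35K58, 35B44, 35B40}

\section{Introduction}

This paper deals with the problem
\begin{equation}\label{P}
u_t=\Delta u+f(u)\ \text{ in }B_R\times(0,T),\qquad u=0\ \text{ on }\partial B_R\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
where $B_R\subset\mathbb R^N$ is a ball, $u_0\ge0$ is bounded and radially nonincreasing, and $T$ is the maximal existence time. Put
\[
F(u):=\int_u^\infty\frac{ds}{f(s)}.
\]
If $T<\infty$, comparison with $\dot u=f(u)$ gives $F(\|u(t)\|_\infty)\le T-t$. The blow-up is of \emph{type I} if the reverse inequality holds up to a constant, and of \emph{type II} otherwise. We ask which rates are possible. The book \cite{QS} gives a general account of this question.

We begin with $f(u)=u^p$. Below the Sobolev exponent the blow-up is of type I, by Giga--Kohn \cite{GK}. Matano--Merle \cite{MM} showed that this persists for radial solutions between the Sobolev and Joseph--Lundgren exponents. Above the latter, which requires $N\ge11$, Herrero--Vel\'azquez \cite{HV} found a sequence of type II rates. Matano \cite{M07} and Mizoguchi \cite{Mi} later proved, under additional hypotheses, that radial type II solutions have no other rates. For $f(u)=e^u$ and $3\le N\le9$, Fila--Pol\'a\v cik \cite{FP} proved that global radial solutions are bounded. In the same dimensions Fujishima--Kan \cite{FK} obtained this bound, and excluded radial type II blow-up, for nonlinearities of much faster growth.

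For $N=2$ supercriticality begins only beyond the Trudinger--Moser growth $e^{u^2}$, and these results do not apply. Solutions which increase in time are of type I by Friedman--McLeod \cite{FM}, and the recent papers \cite{Ch,FII,I} describe the type I regime for rapidly growing $f$. The stationary problem is better understood. McLeod--McLeod \cite{McMc} described heuristically a bouncing process for large radial solutions of $-\Delta u=e^{u^q}$, $q>2$. Naimen \cite{N} proved that these solutions consist of infinitely many nested bubbles. Kumagai \cite{K} and Kikuchi--Kumagai \cite{KK} studied the resulting bifurcation diagrams. We know of no classification of blow-up rates in this range. Our aim is to give one and to show that it is sharp.

Our starting point is the idea of Fujishima--Ioku--Ruf--Terraneo \cite{FIRT}, which builds on \cite{FI}. They pass from $f$ to a model nonlinearity by a change of unknown defined through $F$, and they classify exponential growth by the number $B$ with
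\[
\frac1B=\lim_{u\to\infty}\bigl(-\log F(u)\bigr)\bigl(1-f'(u)F(u)\bigr).
\]
Each $B$ has a model with an explicit singular solution, namely $(\log|x|^{-2})^{1-1/B}$ if $B>1$ and $\log\log|x|^{-2}$ if $B=1$. For the heat equation, the unknown $w=-\log F(u)$ solves
\[
w_t=\Delta w+e^w-\beta(w)|\nabla w|^2,\qquad w\beta(w)\to1/B\quad(w\to\infty).
\]
The last term vanishes in the usual blow-up limits, but it contributes at leading order on the scale of $\log|x|^{-2}$. On that scale the model singular solution acts as a reflecting wall. At most times, the part of $u$ in $|x|\le\sqrt{T-t}$ is a billiard trajectory below this wall. Intersection comparison shows that $\log F(\|u(t)\|_\infty)$ can change appreciably only when the radius $\sqrt{T-t}$ lies at a reflection point or a focal point of the trajectory. These points give the list of rates.

\section{Main results}

From now on $N=2$. Our hypotheses are the following.
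\begin{itemize}
\item[$(f1)$] $f\in C^1([0,\infty))\cap C^2((0,\infty))$ is nondecreasing and convex, and $f(u)>0$, $F(u)<\infty$ for $u>0$.
\item[$(f2)$] $\displaystyle\lim_{u\to\infty}\bigl(-\log F(u)\bigr)\bigl(1-f'(u)F(u)\bigr)=\frac1B$ with $1\le B<2$.
\end{itemize}
Let
\[
h(c):=\int_1^c\xi^{-1/B}\,d\xi\qquad(c>0).
\]
Up to an affine normalization, $h(\log|x|^{-2})$ is the model singular solution. Set $p_0=1$ and $\alpha_1=1$. Given $p_k$ and $\alpha_{2k+1}$, let $c_k>1$ be the solution of
\begin{equation}\label{ck}
h(c_k)=(1+p_k)\,c_k^{-1/B}(c_k-1),
\end{equation}
and define
\begin{equation}\label{alpha}
\alpha_{2k+2}:=\frac{1+p_k}{1+p_k-Bp_k}\,\alpha_{2k+1},\qquad
\alpha_{2k+3}:=c_k\alpha_{2k+1},\qquad
p_{k+1}:=1-(1+p_k)c_k^{-1/B}.
\end{equation}
Lemma~\ref{Lbil} shows that this makes sense and that $1=\alpha_1<\alpha_2=\frac2{2-B}<\alpha_3<\cdots\to\infty$.

The first theorem classifies the rates.

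\begin{theorem}\label{T1}
Assume $(f1)$ and $(f2)$. Let $R>0$, and let $u$ solve \eqref{P} with bounded, radially nonincreasing $u_0\ge0$.
\begin{itemize}
\item[\rm(i)] If $T=\infty$, then $u$ is bounded.
\item[\rm(ii)] If $T<\infty$, then there is $j\ge1$ such that
\begin{equation}\label{rate}
\lim_{t\to T}\frac{\log F(\|u(t)\|_\infty)}{\log(T-t)}=\alpha_j.
\end{equation}
\end{itemize}
\end{theorem}

No number can be removed from the list.

\begin{theorem}\label{T2}
Assume $(f1)$ and $(f2)$. For every $j\ge1$ there are $R>0$ and a radially nonincreasing step function $u_0\ge0$ such that the solution of \eqref{P} blows up in finite time and satisfies \eqref{rate}.
\end{theorem}

Here is the most familiar case. Section~\ref{Sex} contains others.

\begin{corollary}\label{C1}
Let $f(u)=u^re^{u^q}$ with $q>2$, and $r=0$ or $r\ge1$. For every blow-up solution as in Theorem~\ref{T1}, the limit
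\[
\lim_{t\to T}\frac{\|u(t)\|_\infty^q}{|\log(T-t)|}
\]
exists. The set of all such limits is exactly $\{\alpha_j\}_{j\ge1}$, computed with $B=q/(q-1)$.
\end{corollary}

\begin{remark}\rm
For $j\ge2$ the blow-up is of type II. The proof shows that it takes the form of a tower of bubbles. On the logarithmic scale, $\lfloor j/2\rfloor$ bubbles lie strictly inside $|x|\le\sqrt{T-t}$, and for odd $j$ one more reflection takes place at the edge of this region.
\end{remark}

\begin{remark}\rm
The odd members of the sequence are known from the stationary problem. For $f(u)=e^{u^q}$, the numbers $\alpha_{2k+1}^{-1/q}$ and $2p_k$ are the $\delta_k$ and $a_k$ of \cite{N}, and equivalent recursions appear in \cite{McMc}. The even members correspond to focal points between consecutive bubbles.
\end{remark}

\begin{remark}\rm
The rate \eqref{rate} is determined on the logarithmic scale only. In particular we do not claim that $j=1$ implies type I. The radius in Theorem~\ref{T2} is produced by the proof and may depend on $j$.
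\end{remark}

\section{Classification of blow-up rates}

\subsection{The transformation and sign patterns}

Extend $f$ by $f(0)$ to negative arguments and put $\cF(u):=\int_0^uf$. Let $H$ be the inverse function of $-\log F$, and let $\beta(a):=1-f'(H(a))F(H(a))$. Then
\begin{equation}\label{H1}
H'(a)=e^{-a}f(H(a)),\qquad H''=-\beta H',\qquad a\beta(a)\to1/B\quad(a\to\infty).
\end{equation}
By integration, as $a\to\infty$ and locally uniformly in $c>0$,
\begin{equation}\label{H2}
\frac{H'(ca)}{H'(a)}\to h'(c),\quad \frac{H(ca)-H(a)}{aH'(a)}\to h(c),\quad H'(a)=a^{-1/B+o(1)},\quad H(a)=a^{1+o(1)}H'(a).
\end{equation}
L'Hospital's rule gives $aH'(a)/H(a)\to1-1/B<1/2$ and $\cF/(f^2F)\to1$. Since $fF\to0$, it follows that
\begin{equation}\label{H3}
\cF\le Cf\ \text{ on }[0,\infty),\qquad \liminf_{u\to\infty}\frac{uf(u)}{\cF(u)(-\log F(u))}>2.
\end{equation}
We denote by $\phi_a$ the radial solution of $\Delta\phi+f(\phi)=0$ in $\mathbb R^2$ with $\phi_a(0)=H(a)$. It is strictly decreasing in $r=|x|$.

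The \emph{pattern} of a radial function is the sequence of its signs, read from the center outwards, with zeros omitted and repetitions merged. We write $\Pi_k^\pm$ for the alternating pattern of $k$ letters beginning with $\pm$. One pattern is \emph{contained} in another if it is a subsequence of it. Note that $\Pi^+_k$ is not contained in $\Pi_k^-$. We use Sturm's theorem in the following form.

\begin{lemma}\label{Lst}
Let $z$ be a bounded radial solution of $z_t=\Delta z+cz$ in $B_\rho\times(t_1,t_2]$, with $c$ bounded and $z(\cdot,t_1)$ piecewise continuous. Suppose that $z(\rho,\cdot)$ vanishes identically or has a fixed strict sign.
\begin{itemize}
\item[\rm(i)] Every point $(r,t_2)$ with $z\ne0$ is joined, by a path on which $z$ keeps its sign, to the lateral boundary or to a continuity point of $z(\cdot,t_1)$. The pattern of $z(\cdot,t_2)$ is contained in that of $z(\cdot,t_1)$ followed by the boundary sign.
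\item[\rm(ii)] If $z\not\equiv0$, then $z(\cdot,t_2)$ has finitely many zeros in $[0,\rho]$.
\end{itemize}
\end{lemma}

The first claim of (i) is the maximum principle on a component of $\{z\neq0\}$. The second holds because paths of opposite signs cannot cross; see \cite{M82}. Part (ii) is due to Angenent \cite{A} and, for radial solutions, to Chen--Pol\'a\v cik \cite{CP}.

\begin{lemma}\label{Lro}
Let $z$ be radial and $\Delta z+cz=g$ for $r$ in an interval $I$ of length $\ell$, where $0\le c\le\ell^{-2}$. If the pattern of $z$ on $I$ has $k$ letters, that of $g$ has at least $k-2$. If $I=[0,\ell]$ and the pattern of $z$ contains $\Pi^-_{k+1}$, that of $g$ contains $\Pi^+_k$.
\end{lemma}

\begin{proof}
Let $(r\psi')'+rc\psi=0$ with $\psi=1$, $\psi'=0$ at the left end of $I$. Then $\psi\ge1/2$ on $I$, and $(r\psi^2(z/\psi)')'=r\psi g$. Apply the mean value theorem twice. In the second case use also that $r\psi^2(z/\psi)'$ vanishes at $r=0$.
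\end{proof}

\subsection{Profiles of almost stationary solutions}

For $A>0$ let $\Phi_A(\xi):=h(A)$ for $\xi\ge A$. For $0<\xi\le A$ let $\Phi_A$ be the piecewise affine function which agrees with $h$ at the \emph{nodes} $A/\alpha_{2k+1}$, $k\ge0$. We shall use the identity $h(A)-h(\xi)=\xi^{1-1/B}h(A/\xi)$. With \eqref{ck} and \eqref{alpha}, it shows that at the node $\xi=A/\alpha_{2k+1}$
\begin{equation}\label{refl}
\Phi_A'(\xi\mp0)=(1\pm p_k)h'(\xi).
\end{equation}
This is the reflection law. The same identity gives
\begin{equation}\label{PhiQ}
\Phi_A(\xi)=h(\xi)+\xi^{1-1/B}Q(A/\xi),
\end{equation}
where $Q=h$ on $(0,1]$ and
\[
Q(c)=q_{p_k}(c/\alpha_{2k+1})\ \text{ on }[\alpha_{2k+1},\alpha_{2k+3}],\qquad q_p(c):=h(c)-(1+p)c^{-1/B}(c-1).
\]
In particular $\Phi_A(1)=Q(A)$. Put $\alpha_0:=0$ and $\lambda_j:=\min_{1\le i\le j}\alpha_{i+1}/\alpha_i$.

\begin{lemma}\label{Lbil}
\begin{itemize}
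\item[\rm(i)] The sequences \eqref{ck}, \eqref{alpha} are well defined, $0<p_{k+1}<p_k$, and $\alpha_j$ increases strictly to $\infty$.
\item[\rm(ii)] $(-1)^iQ'>0$ on $(\alpha_i,\alpha_{i+1})$. Moreover $Q(\alpha_i)=0$ for odd $i$, and $Q<0$ elsewhere. For even $i\ge2$ we have $Q(c)>Q(\alpha_i)$ for all $c>\alpha_i$.
\item[\rm(iii)] Let $A<b<\lambda_jA$ and $b/\alpha_{j+1}<\xi_0\le A/\alpha_j$. As $\xi$ decreases from $\infty$ to $\xi_0$, the function $\Phi_A-\Phi_b$ has the pattern $\Pi^-_{j+1}$. It has exactly $j$ zeros there. They are simple, and differ from $\xi_0$ and from all nodes of $\Phi_A$ and $\Phi_b$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<p\le1$ we have $q_p(1)=0$ and
\[
q_p'(c)=c^{-1/B}\Bigl[\frac{1+p}B\Bigl(1-\frac1c\Bigr)-p\Bigr].
\]
Since $1\le B<2$, the function $q_p$ decreases up to $c=(1+p)/(1+p-Bp)$ and then increases to $\infty$. So $c_k$ exists, is unique, and $\alpha_{2k+1}<\alpha_{2k+2}<\alpha_{2k+3}$.

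Let $\mu_k=h(c_k)/(c_k-1)<1$. Then $p_{k+1}=1-\mu_k>0$ and $p_k=\mu_kc_k^{1/B}-1$. The number $1/\mu_k$ is the mean of $\xi^{1/B}$ over $1\le\xi\le c_k$ with respect to the variable $h(\xi)$. As a function of that variable, $\xi^{1/B}$ has the derivative $\xi^{2/B-1}/B$, so it is strictly convex. Hence $1/\mu_k<(1+c_k^{1/B})/2$, which means $p_{k+1}<p_k$.

Suppose that $\sum(c_k-1)<\infty$. By Taylor's formula both $p_k$ and $p_{k+1}$ equal $(c_k-1)/(2B)+O((c_k-1)^2)$. Thus $p_k\to0$, while $p_{k+1}/p_k=1+O(c_k-1)$ forces a positive limit. This contradiction proves (i).

Part (ii) follows from the formula for $q_p'$, because $\min q_p$ is strictly decreasing in $p$.

For (iii), put $\lambda=b/A$ and $c=A/\xi$. By \eqref{PhiQ} we must study $Q(c)-Q(\lambda c)$ for $0<c\le A/\xi_0$, where $\alpha_j\le A/\xi_0<\alpha_{j+1}/\lambda$. On $[\alpha_i,\alpha_{i+1}/\lambda]$ this function has the strict sign $(-1)^{i+1}$. On $(\alpha_i/\lambda,\alpha_i)$ the numbers $Q'(c)$ and $Q'(\lambda c)$ have opposite signs, so its derivative does not vanish.
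\end{proof}

For a radial function $v$ and large $S$ we write
\[
[v]_S(\xi):=\frac{v(e^{-S\xi/2})-H(S)}{SH'(S)}.
\]
Large values of $\xi$ correspond to small radii. For $g_n=0$ the next lemma is essentially contained in Naimen's analysis \cite{N}. We need a forcing term, so we give a direct proof.

\begin{lemma}\label{Lode}
Let $S_n\to\infty$, $a_n/S_n\to A>0$, $\tau_n/S_n\to\theta>0$ and $r_n=e^{-\tau_n/2}$. Let $v_n\in C^2(\overline{B_{r_n}})$ be radially nonincreasing, with
\[
\Delta v_n+f(v_n)=g_n,\qquad v_n(0)=H(a_n),\qquad r_n\|g_n\|_{L^2(B_{r_n})}\le a_n^{-3}.
\]
Then $[v_n]_{S_n}-\Phi_A\to0$ uniformly for $\xi\ge\tau_n/S_n$, and in $C^1$ near every $\xi>\theta$ which is not a node.
\end{lemma}

\begin{proof}
By \eqref{H2} we may assume $S_n=a_n$ and $A=1$. It suffices to argue along subsequences. We write $a,v,g$ for $a_n,v_n,g_n$, put $V_n=[v]_a$, and use the variable $\tau=\log r^{-2}=a\xi$. Then
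\begin{equation}\label{vtau}
v_\tau=\frac14\int_\tau^\infty e^{-\sigma}\bigl(f(v)-g\bigr)\,d\sigma,\qquad \int_\tau^\infty e^{-\sigma}|g|\,d\sigma\le e^{-(\tau-\tau_n)/2}a^{-3}.
\end{equation}
Since $f(v)\le e^aH'(a)$, we get $0\le H(a)-v\le H'(a)+a^{-3}$ for $\tau\ge\max\{a,\tau_n\}$. So $V_n\to0$ uniformly there.

Fix $\ve>0$ with $h(\ve)<\Phi_1(\theta)$. Let $J_n$ be the part of $[\tau_n,\infty)$ where $v\ge H(\ve a)$. On this half-line $w=-\log F(v)$ satisfies
\[
4w_{\tau\tau}+e^{w-\tau}=4\beta(w)w_\tau^2+G,\qquad G:=\frac{e^{-\tau}g}{H'(w)},\qquad\int_{J_n}|G|\,d\tau\to0.
\]
The function $E:=2(w_\tau-1)^2+e^{w-\tau}$ tends to $2$ as $\tau\to\infty$, and
\[
E_\tau=(w_\tau-1)\bigl(4\beta(w)w_\tau^2+G\bigr).
\]
As $w_\tau\ge0$ and $0<\beta(w)\le C/a$, we have $|E_\tau|\le C(1+E)(w_\tau/a+|G|)$. Since $\int_{J_n}w_\tau\le a$, it follows that $E\le C$, and then that $|E_\tau|\le C/a+C|G|$.

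Hence, as functions of $\xi$, the quantities $w/a$ and $E$ converge locally uniformly to Lipschitz functions $\omega$ and $E_\infty$. Moreover $\omega(\xi)\le\xi$, because $e^{w-\tau}\le C$. By \eqref{H2}, $V_n\to V:=h(\omega)\le h$.

By \eqref{vtau}, $V_n'=v_\tau/H'(a)$ is a nonincreasing function up to a uniformly small error. So $V$ is concave, $V_n'\to V'$ almost everywhere, and this convergence is locally uniform in open intervals on which $V$ is affine. Where $V<h$, the term $e^{w-\tau}$ is exponentially small in $a$, so $V$ is locally affine there. Finally \eqref{vtau} and $v_\tau\le CH'(a)$ give $\int_{J_n}e^{w-\tau}d\tau\le C$. Thus $e^{w-\tau}\to0$ in $L^1(d\xi)$, and
\begin{equation}\label{Einf}
E_\infty=2\bigl(V'/h'(\omega)-1\bigr)^2\quad\text{almost everywhere}.
\end{equation}

We know that $V=0$ for $\xi\ge1$. If the domain of $V$ extends beyond $\xi=1$ to the left, then $V(1)=h(1)$ and $E_\infty(1)=2=2p_0^2$. Suppose now that $V=h$ and $E_\infty=2p_k^2$ at the node $\xi_k=1/\alpha_{2k+1}$. Since $V\le h$, we have $V'(\xi_k-0)\ge h'(\xi_k)$. Then \eqref{Einf} gives $V'(\xi_k-0)=(1+p_k)h'(\xi_k)$. So $V$ leaves $h$ and stays affine until it meets $h$ again. By \eqref{refl} this happens at $\xi_{k+1}$, and there $E_\infty=2p_{k+1}^2$. By induction $V=\Phi_1$. The choice of $\ve$ now shows that $J_n=[\tau_n,\infty)$ for large $n$.
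\end{proof}

\subsection{A priori estimates}

The construction in Section~\ref{Scon} needs estimates that are uniform over families of solutions. Given $R_0>0$ and an integer $n_0$, fix $s_0$ sufficiently large in terms of $f$ and $R_0$, and put $T=e^{-s_0}$. Let $\cS$ be the class of positive classical solutions of the equation and boundary condition in \eqref{P} on $B_R\times(0,T)$, with any $R\ge R_0$, such that
\begin{itemize}
\item $u$ is radially nonincreasing and $u(0,t)$ is nondecreasing in $t$;
\item for all $t$ and $a$, the pattern of $u(\cdot,t)-\phi_a$ on $[0,R]$ has at most $n_0$ letters.
\end{itemize}
Here $T$ need not be a blow-up time. All constants below are uniform in $\cS$. We write
\[
t=T-e^{-s},\qquad u^s:=u(\cdot,t),\qquad a(s):=-\log F(u(0,t)).
\]
From $u_t(0,t)\le f(u(0,t))$ we get
\begin{equation}\label{odeb}
e^{-a(s)}\le e^{-s}+e^{-a(s')}\qquad(s<s').
\end{equation}
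Following Giga--Kohn \cite{GK}, but without rescaling the amplitude, put $U(y,s)=u^s(e^{-s/2}y)$, $\Gamma(y)=(4\pi)^{-1}e^{-|y|^2/4}$ and
\[
m(s):=e^{-s}\int f(U)\Gamma\,dy,\qquad d(s):=\Bigl(\int U_s^2\,\Gamma\,dy\Bigr)^{1/2}.
\]
The integrals are over $|y|<Re^{s/2}$, where $\Gamma U_s=\nabla\cdot(\Gamma\nabla U)+e^{-s}\Gamma f(U)$.

\begin{lemma}\label{Lest}
For $u\in\cS$, $s>s_0$ and $S\ge s_1\ge s_0+1$,
\begin{gather}
u^s(r)\le H(s+2)\quad\text{if }r^2\ge se^{-s},\label{pw}\\
\int_{s_0}^Sm\,ds\le4H(S+1),\qquad\int_{s_1}^Sd^2\,ds\le C\bigl\{H(a(s_1))+H(S+2)\bigr\}^2,\label{md}\\
|y||\nabla U|\le2(m+d)e^{|y|^2/4},\qquad\|u_t(t)\|_{L^2(B_{e^{-s/2}})}\le Ce^{s/2}(m+d).\label{flux}
\end{gather}
\end{lemma}

\begin{proof}
Let $K(x,t)$ and $K_R(x,t)$ be the heat kernels of $\mathbb R^2$ and $B_R$ with pole $0$ at time $T-t$. Put $J(t)=\int uK_R\,dx$. Jensen's inequality gives $J'=\int f(u)K_R\,dx\ge f(J)-f(0)$. If $J(t)\ge H(s+1)$, then $F(J)'\le-1/2$ from then on, and $J$ becomes infinite before $T$. Hence $J\le H(s+1)$.

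By the maximum principle $0\le K-K_R\le K|_{|x|=R}$. So $\int_{B_r}K_R\ge1-2e^{-s/4}$ for $r^2=se^{-s}$, and \eqref{pw} follows from radial monotonicity and \eqref{H2}. Radial monotonicity also gives
\[
\int_{B_R}f(u)K\le2\int_{B_{R/2}}f(u)K\le4J',
\]
which is the first bound in \eqref{md}.

Let $\mathcal E(s)=\int(\frac12|\nabla U|^2-e^{-s}\cF(U))\Gamma\,dy$. Differentiation and \eqref{H3} give
\[
\mathcal E'=-d^2+e^{-s}\int\cF(U)\Gamma-\frac14\int_{|y|=Re^{s/2}}|y||\nabla U|^2\Gamma\le-d^2+Cm,\qquad\mathcal E\ge-Cm.
\]
We also have
\[
\frac12\frac d{ds}\int U^2\Gamma+\int|\nabla U|^2\Gamma\le H(a(s))\,m(s).
\]
Hence $\mathcal E\le C\{H(a(s_1))+H(s_1+1)\}^2$ at some point of $(s_1-1,s_1)$. At some point of $(S,S+1)$ we have $m\le4H(S+2)$. Integrating the inequality for $\mathcal E'$ between these points proves \eqref{md}.

Integrating the equation for $U$ over the disc of radius $|y|$ gives $2\pi|y|\Gamma|\nabla U|\le m+d$. Since $u_t=e^s(U_s+\frac12y\cdot\nabla U)$, \eqref{flux} follows.
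\end{proof}

\begin{lemma}\label{Lup}
There is $C$ such that $a(s)\le Cs$ for all $u\in\cS$ and $s\ge s_0+1$.
\end{lemma}

\begin{proof}
Suppose that $u_n\in\cS$ and $a_n(s_n)/s_n\to\infty$. By \eqref{md} there is $s_n'\in[s_n,s_n+1]$ at which $m+d\le CH(a_n(s_n))\le CS_n$, where $S_n:=a_n(s_n')\ge a_n(s_n)$. Since $s_n'=o(S_n)$, \eqref{flux} allows us to apply Lemma~\ref{Lode} to $u_n^{s_n'}$ with $\tau_n=\theta S_n$, for any $\theta>0$. So $[u_n^{s_n'}]_{S_n}\to\Phi_1$ on $(0,\infty)$. Likewise $[\phi_{bS_n}]_{S_n}\to\Phi_b$. Take $1<b<\lambda_{n_0}$. By Lemma~\ref{Lbil}(iii) the pattern of $u_n^{s_n'}-\phi_{bS_n}$ has more than $n_0$ letters for large $n$, which is impossible.
\end{proof}

Call $s$ \emph{good} for $u$ if $m(s)+d(s)\le s^{-1/4}H(s)$. By \eqref{md} with $s_1=s_0+1$ and Lemma~\ref{Lup}, the set of $s\in[S,2S]$ which are not good has measure at most $CS^{1/2}$. So for any $u_n\in\cS$, $S_n\to\infty$ and $\xi>0$ there are good $s_n$ with $s_n/S_n\to\xi$.

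\begin{lemma}\label{Lgood}
Let $s_n\to\infty$ be good for $u_n\in\cS$, and let $a_n(s_n)/s_n\to\alpha>0$. Put $L_n=\frac12\sqrt{\log s_n}$. Then $[u_n^{s_n}]_{s_n}-\Phi_\alpha\to0$ uniformly in the range corresponding to $r\le L_ne^{-s_n/2}$, and in $C^1$ near every $\xi>1$ which is not a node.
\end{lemma}

\begin{proof}
By \eqref{flux}, Lemma~\ref{Lode} applies with $\tau_n=s_n+2s_n^{1/16}$. This covers $|y|\le\exp(-s_n^{1/16})$. Between this radius and $|y|=L_n$, the first bound in \eqref{flux} shows that $U$ oscillates by at most $Cs_n^{-1/8}H(s_n)$. By \eqref{H2} this is $o(s_nH'(s_n))$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

The next lemma is the main step. It says that no new intersections with a nearby steady state enter the parabolic region.

\begin{lemma}\label{Lsign}
Let $s_n\to\infty$ be good for $u_n\in\cS$, and let $t_n=T-e^{-s_n}$ and $M\ge1$. Suppose that
\[
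\frac{a_n(s_n)}{s_n}\to\alpha,\qquad\frac{b_n}{s_n}\to\gamma,\qquad\alpha_j\le\alpha<\gamma<\min\{\alpha_{j+1},\lambda_j\alpha\}
\]
for some $j\ge1$. Then for large $n$, and every $t\in[t_n,T)$ with $u_n(0,t)\le H(Ms_n)$, the pattern of $u_n(\cdot,t)-\phi_{b_n}$ on $[0,e^{-s_n/2}]$ is contained in $\Pi^-_{j+1}$.
\end{lemma}

\begin{proof}
Put $\rho_n=e^{-s_n/2}$, $\kappa_n=s_nH'(s_n)$ and $z_n=u_n-\phi_{b_n}$. By Lemmas~\ref{Lbil}(iii), \ref{Lode} and \ref{Lgood}, the pattern of $z_n(\cdot,t_n)$ on $[0,\rho_n]$ is exactly $\Pi_{j+1}^-$. By Lemma~\ref{Lst} it suffices to find $r_n\ge\rho_n$ such that $(-1)^{j+1}z_n>0$ on $[\rho_n,r_n]\times\{t_n\}$ and on $\{r_n\}\times[t_n,t]$. For the radii chosen below, Lemma~\ref{Lode} gives
\begin{equation}\label{phin}
\phi_{b_n}=H(s_n)+(Q(\gamma)+o(1))\kappa_n\quad\text{on }[\rho_n,r_n].
\end{equation}

\emph{Let $j$ be odd}, so that $Q(\alpha)>Q(\gamma)$. Take $r_n=\rho_n$. By Lemma~\ref{Lgood}, $u_n(\cdot,t_n)\ge k_n$ in $B_{L_n\rho_n}$, where $k_n=H(s_n)+(Q(\alpha)+o(1))\kappa_n$. Compare $u_n$ with the Dirichlet heat flow of the constant $k_n$ in that disc. Since $T-t_n=\rho_n^2$, we obtain $u_n\ge k_n(1-Ce^{-cL_n^2})$ on $\{\rho_n\}\times[t_n,T)$. By \eqref{H2} the loss is $o(\kappa_n)$. So $z_n>0$ there, by \eqref{phin}.

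\emph{Let $j$ be even}, so that $Q(\alpha)<Q(\gamma)<0$. Fix $\ve>0$ with $3\ve<Q(\gamma)-Q(\alpha)$, and put
\[
k_n=H(s_n)+(Q(\alpha)+\ve)\kappa_n,\qquad r_n'=\sqrt{s_n}\,\rho_n,\qquad r_n=2r_n'.
\]
By Lemma~\ref{Lgood}, $u_n(r,t_n)\le k_n$ for $r\ge\rho_n$. By \eqref{H2}, $k_n+\ve\kappa_n\le H((1-\delta)s_n)$ for some $\delta>0$. Hence $f_n:=f(k_n+\ve\kappa_n)$ satisfies $\rho_n^2f_n\le e^{-\delta s_n}$.

In the region $r\ge r_n'$, at times $t'=T-e^{-s}\in[t_n,t]$, \eqref{pw} and \eqref{H1} give $f(u_n)\le H'(s_n)e^{\min\{s+2,Ms_n\}}$. Distinguishing whether $u_n\le k_n+\ve\kappa_n$ or not, we find
\[
f(u_n)\le f_n+\nu(t')(u_n-k_n)_+,\qquad\nu(t'):=\frac{e^{\min\{s+2,Ms_n\}}}{\ve s_n}.
\]
Here $\int_{t_n}^T\nu\,dt'\le C$, with $C$ depending on $M$ and $\ve$. The comparison principle on $[r_n',R]$ yields
\[
u_n(r,t')-k_n\le\exp\Bigl(\int_{t_n}^{t'}\nu\Bigr)\Bigl[(t'-t_n)f_n+H(Ms_n)\exp\Bigl(\frac{t'-t_n}{\rho_n^2}-\frac{r-r_n'}{\rho_n}\Bigr)\Bigr].
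\]
At $r=r_n$ the right side is at most $C(e^{-\delta s_n}+H(Ms_n)e^{-\sqrt{s_n}})=o(\kappa_n)$. With \eqref{phin}, this gives $z_n<0$ on the required set.
\end{proof}

For $u_n\in\cS$ and $S_n\to\infty$, Helly's theorem gives a subsequence along which $a_n(S_n\xi)/S_n$ converges for every $\xi>0$ to a nondecreasing function $A(\xi)$. We call $A$ a \emph{limit function}. By Lemma~\ref{Lup}, $A(\xi)\le C\xi$.

\begin{proposition}\label{Plim}
Let $A$ be a limit function with $A(\xi)\ge\xi$ on $(0,\xi^*)$. Then $A$ is continuous on $(0,\xi^*)$, and it is constant near every $\xi\in(0,\xi^*)$ with $A(\xi)/\xi\notin\{\alpha_j\}_{j\ge1}$.
\end{proposition}

\begin{proof}
We first prove the following claim. Let $\xi_1<\xi_2$ be continuity points of $A$, with $\alpha_j\le A(\xi_1)/\xi_1<\alpha_{j+1}$. Then
\begin{equation}\label{nopass}
\max\{A(\xi_1),\alpha_j\xi_2\}<b<\min\{\alpha_{j+1}\xi_1,\lambda_jA(\xi_1)\}\quad\Longrightarrow\quad A(\xi_2)\le b.
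\end{equation}
Suppose that $A(\xi_2)>b$. Changing $b$ slightly, we may assume that none of the numbers $\alpha_iA(\xi_2)/b$, $1\le i\le j$, belongs to $\{\alpha_l\}$. Choose good $s_n\sim\xi_1S_n$ and $s_n'\sim\xi_2S_n$. By \eqref{PhiQ} and Lemma~\ref{Lbil}(ii), $\Phi_{A(\xi_2)}-\Phi_b$ has the strict sign $(-1)^i$ at the point $b/\alpha_i>\xi_2$, for $1\le i\le j$. It is positive for large $\xi$. By Lemmas~\ref{Lode} and \ref{Lgood}, the pattern of $u_n^{s_n'}-\phi_{bS_n}$ on $[0,e^{-s_n'/2}]$ therefore contains $\Pi^+_{j+1}$. By Lemmas~\ref{Lup} and \ref{Lsign} it is contained in $\Pi^-_{j+1}$. This contradiction proves \eqref{nopass}.

Fix $\xi_0\in(0,\xi^*)$, put $A_0=A(\xi_0-0)$, and choose $j$ with $\alpha_j\le A_0/\xi_0<\alpha_{j+1}$. Let $\xi_1<\xi_0$ be a continuity point close to $\xi_0$.

If $A_0/\xi_0>\alpha_j$, let $b\downarrow A(\xi_1)$ in \eqref{nopass}. This shows that $A$ is constant on $[\xi_1,A(\xi_1)/\alpha_j)$, which is a neighborhood of $\xi_0$.

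Let $A_0/\xi_0=\alpha_j$. If $A(\xi_1)/\xi_1<\alpha_j$, then $j\ge2$, and the same argument with $j-1$ gives $A_0=A(\xi_1)<\alpha_j\xi_1$, which is false. So \eqref{nopass} applies with the index $j$. Letting $\xi_2\downarrow\xi_0$ and $b\downarrow A_0$ gives $A(\xi_0+0)=A_0$.
\end{proof}

\begin{lemma}\label{Ltrap}
Let $j\ge1$ and $\alpha_j<\alpha'<\alpha''<\alpha_{j+1}$. There is $S$ with the following property. If $u\in\cS$ and $a(s_1)\le\alpha's_1$ for some $s_1\ge S$, then $a(s)<\alpha''s$ for all $s\ge s_1$.
\end{lemma}

\begin{proof}
Otherwise there are $u_n\in\cS$ and $s_n\to\infty$ with $a_n(s_n)\le\alpha's_n$, and a first $S_n>s_n$ with $a_n(S_n)=\alpha''S_n$. A corresponding limit function has $A(1)=\alpha''$. By \eqref{odeb} and monotonicity, $A(\xi)\ge\xi$ on $(0,\alpha'')$. So Proposition~\ref{Plim} gives $a_n((1-\ve)S_n)/S_n\to\alpha''$ for some $\ve>0$. If $s_n\ge(1-\ve)S_n$, this contradicts $a_n(s_n)\le\alpha's_n$. If $s_n<(1-\ve)S_n$, it contradicts the minimality of $S_n$.
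\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We may assume that $u$ is not stationary. It is positive and radially nonincreasing for $t>0$. The function $u_t$ solves a linear equation with zero boundary values. By Lemma~\ref{Lst} its pattern is finite for $t>0$ and is eventually constant. Hence $u(0,t)$ is monotone for $t$ near $T$.

Fix $t_0\in(0,T)$ and put $M_0=u(0,t_0)$. For any $a$, the function $z=u(\cdot,t_0)-\phi_a$ is negative where $\phi_a>M_0$. On the rest of $[0,R]$ it solves $\Delta z+cz=u_t(\cdot,t_0)$ with $0\le c\le f'(M_0)$. Cut this interval into boundedly many short pieces and apply Lemma~\ref{Lro}. It follows that the length of the pattern of $z$ is bounded independently of $a$. By Lemma~\ref{Lst} such a bound, say $n_0$, holds for all $t\ge t_0$.

(i) If $u(0,t)$ is eventually nonincreasing, there is nothing to prove. Otherwise all large time translates of $u$, restricted to $(0,e^{-s_0})$, lie in one class $\cS$. Lemma~\ref{Lup} with $s=s_0+1$ shows that $u$ is bounded.

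(ii) After a time translation $u\in\cS$ for some large $s_0$, and $T$ is the blow-up time. By \eqref{odeb} and Lemma~\ref{Lup}, $1\le a(s)/s\le C$. By Lemma~\ref{Ltrap}, the lower and upper limits of $a(s)/s$ coincide. If $\alpha$ is their common value, then $A(\xi)=\alpha\xi$ is a limit function. It is nowhere locally constant, so $\alpha\in\{\alpha_j\}$ by Proposition~\ref{Plim}.
\end{proof}

\section{Construction of blow-up solutions}\label{Scon}

Fix $j\ge1$. For each large $b$ we find a solution whose $j$ intersections with $\phi_b$ all arrive near the center at a prescribed time. Then we let $b\to\infty$. The parametrization by points of sign change goes back to Hobby--Rice \cite{HR}. Prescribing the fate of zeros by a topological argument is in the spirit of Brunovsk\'y--Fiedler \cite{BF}.

\subsection{Approximate solutions}

Let $R_b$ be the zero of $\phi_b$. Lower bounds of the following kind are known \cite{McMc,K}. We include a proof under our hypotheses.

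\begin{lemma}\label{LR}
There are $r_0,r_1>0$ such that $r_0\le R_b\le r_1$ whenever $H(b)\ge1$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_b$ as a function of $\tau=\log r^{-2}$, so that $4\phi_{\tau\tau}=-e^{-\tau}f(\phi)$. For $\tau>0$ the function $Y=\phi-\tau\phi_\tau\le\phi$ is nondecreasing, and $Y(\infty)=H(b)\ge1$. We show that $Y(\tau_0)\ge1/4$ for a large $\tau_0$ independent of $b$.

We may assume that $Y(\tau_1)=1/2$ for some $\tau_1>\tau_0$. Consider the Pohozaev function
\[
P=\tau\phi_\tau^2-(\phi-1)\phi_\tau+\tfrac12\tau e^{-\tau}\cF(\phi),\qquad P_\tau=\tfrac14e^{-\tau}\bigl[(\phi-1)f(\phi)-2(\tau-1)\cF(\phi)\bigr].
\]
By \eqref{H3} there is $\delta>0$ such that the bracket is nonnegative when $\tau\ge\tau_1$ and $\phi\ge H((1-\delta)\tau)$. For the other $\tau\ge\tau_1$ it is at least $-C\tau e^{(1-\delta)\tau}$. Since $P(\infty)=0$,
\[
\tfrac12\phi_\tau(\tau_1)\le P(\tau_1)\le Ce^{-\delta\tau_1/2}.
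\]
Thus $\phi(\tau_1)=\frac12+\tau_1\phi_\tau(\tau_1)\le1$, and so $Y(\tau_0)\ge\frac12-\frac14f(1)\int_{\tau_0}^\infty\tau e^{-\tau}d\tau\ge\frac14$.

Hence $\phi_b\ge1/4$ on $[0,r_0]$, where $r_0=e^{-\tau_0/2}$. The inequality $-r\phi_b'\ge r^2f(\phi_b)/2$ gives $F(\phi_b(r_0))\ge r_0^2/4$, so $\phi_b(r_0)\le C$. Also $-r\phi_b'\ge r_0^2f(1/4)/2$ for $r\ge r_0$. These two facts bound $R_b$ from above.
\end{proof}

From now on $\cS$ and $T=e^{-s_0}$ are those belonging to $R_0=r_0/2$ and $n_0=j+3$. Consider the simplex
\[
\Sigma=\{{\bf x}:\ 0=x_0\le x_1\le\dots\le x_j\le x_{j+1}=R_b\},
\]
and let $l=\lceil j/2\rceil$. For ${\bf x}\in\Sigma$ define $u_0(r)=\phi_b(x_{2i-1})$ on $[x_{2i-2},x_{2i})$, $1\le i\le l$. Complete this to a function on $B_R$, $R=R({\bf x})$, as follows.
\begin{itemize}
\item If $j$ is even, put $R=(x_j+R_b)/2$ and $u_0=0$ on $[x_j,R]$.
\item If $j$ is odd, put $R=R_b+\min\{1,\phi_b(x_j)\}$ and prolong the last step up to $R$.
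\end{itemize}
Then $u_0\ge0$ is nonincreasing. Let $I_i=(x_i,x_{i+1})$ for $0\le i<j$, and let $I_j=(x_j,R)$. The function $u_0-\phi_b$ has the sign $(-1)^{i+1}$ on $I_i$, and $I_i$ is empty exactly when $x_i=x_{i+1}$. The boundary value $-\phi_b(R)$ has the sign $(-1)^{j+1}$ if $I_j\ne\emptyset$, and vanishes otherwise.

\begin{proposition}\label{Papp}
For every large $b$ there is ${\bf x}\in\Sigma$ such that the solution $u$ of \eqref{P} with these $R$ and $u_0$ exists on $[0,T]$, belongs to $\cS$, and has the following properties:
\begin{itemize}
\item[\rm(a)] $H(b-1)\le u(0,T)\le H(b)$;
\item[\rm(b)] the pattern of $u(\cdot,T)-\phi_b$ on $[0,e^{-b/2})$ is $\Pi^-_{j+1}$.
\end{itemize}
\end{proposition}

\begin{proof}
First replace $f(u)$ by $f(\min\{u,H(b)\})$. The solutions $u=u^{\bf x}$ are then global and radially nonincreasing. They depend continuously on $({\bf x},r,t)$, except at the jumps of the initial and boundary data. The function $z=u-\phi_b$ solves a linear equation with a bounded coefficient.

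For $0\le i\le j$, let $C_i$ be the set of ${\bf x}$ for which there is a path in $[0,R)\times[0,T]$, from $I_i\times\{0\}$ to $[0,e^{-b/2})\times\{T\}$, on which $(-1)^{i+1}z>0$. Each $C_i$ is relatively open and misses the face $\{x_i=x_{i+1}\}$.

These sets cover $\Sigma$. Indeed, by Lemma~\ref{Lst}(ii), $z(r,T)\ne0$ for some $r<e^{-b/2}$. By Lemma~\ref{Lst}(i) this point is joined to some $I_i\times\{0\}$ or to the lateral boundary. In the latter case the path can be continued along the boundary to $I_j\times\{0\}$.

The Knaster--Kuratowski--Mazurkiewicz lemma now gives a point ${\bf x}\in\bigcap C_i$. To recall why, regard a subordinate partition of unity as barycentric coordinates. It defines a continuous map of $\Sigma$ which sends each face into itself. Such a map is onto, and we take a preimage of the barycenter.

Fix this ${\bf x}$. Consecutive paths have opposite signs and cannot cross. So the pattern of $z(\cdot,T)$ on $[0,e^{-b/2})$ contains $\Pi^-_{j+1}$. The initial pattern, with the boundary sign, is $\Pi^-_{j+1}$. By Lemma~\ref{Lst} the pattern equals $\Pi^-_{j+1}$ at all times $t\le T$. This proves (b). It also gives $u\le u(0,t)\le H(b)$, so the truncation is inactive. Since $z(\cdot,T)$ vanishes somewhere in $[0,e^{-b/2})$, we have $u(0,T)\ge\phi_b(e^{-b/2})\ge H(b)-H'(b)/4$. This gives (a).

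It remains to check that $u\in\cS$. For any $a$, each step of $u_0$ contributes at most $(-,+)$ to the pattern of $u_0-\phi_a$. The boundary value $0$ can be treated as one last step. So the pattern of $u(\cdot,t)-\phi_a$ has at most $2l+2\le n_0$ letters.

For $\delta>0$, each positive step contributes at most $(+,-)$ to the pattern of $u(\cdot,\delta)-u_0$, and the zero step at most $(+)$. So this pattern is contained in $\Pi^+_{j+1}$. By Lemma~\ref{Lst} the same holds for $u(\cdot,t+\delta)-u(\cdot,t)$, and hence for $u_t(\cdot,t)$. On the other hand, $\Delta z+cz=u_t$ with $0\le c\le f'(H(b))\le e^b$. By (b) and Lemma~\ref{Lro}, the pattern of $u_t(\cdot,T)$ contains $\Pi^+_j$. If $u_t(0,t)<0$ for some $t<T$, the pattern of $u_t(\cdot,t)$ would be contained in $\Pi^-_j$, and so would that of $u_t(\cdot,T)$. This is impossible. Thus $u(0,t)$ is nondecreasing.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

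Let $b_n\to\infty$, and let $u_n$ be given by Proposition~\ref{Papp}. By Lemma~\ref{Lup}, the $u_n$ are uniformly bounded for $0\le t\le T-\ve$, for each $\ve>0$. By Lemma~\ref{LR} we may assume that $R_{b_n}\to R^*\in(0,\infty)$, and that the points $x_i$ and the heights of the steps converge. Then the radii converge to some $R>0$, and $u_n$ converges to the solution $u$ of \eqref{P} in $B_R$ with the limiting step function $u_0$. We have $u\in\cS$. By (a) and \eqref{odeb},
\begin{equation}\label{low}
a_n(s)\ge\min\{s,b_n-1\}-\log2.
\end{equation}
So $u$ blows up exactly at $T$. By Theorem~\ref{T1}, $a(s)/s\to\alpha_i$ for some $i\ge1$. We prove that $i=j$.

\medskip\noindent\emph{Step 1: $i\le j$.} For large $n$, the pattern of $u_0-\phi_{b_n}$, followed by the boundary sign, is contained in $\Pi^-_{j+1}$. To see this, note that the first $l$ steps contribute at most $\Pi^-_{2l}$.
\begin{itemize}
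\item Let $j=2l$. If $R<R^*$, then $\phi_{b_n}>0$ on $[0,R]$, so the zero step and the boundary add only $(-)$. If $R=R^*$, there is no zero step, and the boundary adds at most one letter.
\item Let $j=2l-1$. If $R>R^*$, the boundary sign is $(+)$. If $R=R^*$, the last step has height zero and includes the boundary value.
\end{itemize}
By Lemma~\ref{Lst}, the pattern of $u(\cdot,t)-\phi_{b_n}$ is contained in $\Pi^-_{j+1}$ for all $t<T$. Now take $1<\lambda<\lambda_i$ and good $s_n$ for $u$ with $b_n/s_n\to\lambda\alpha_i$. By Lemmas~\ref{Lbil}(iii), \ref{Lode} and \ref{Lgood}, the pattern of $u^{s_n}-\phi_{b_n}$ contains $\Pi^-_{i+1}$. Hence $i\le j$.

\medskip\noindent\emph{Step 2: $i\ge j$.} Suppose that $i<j$, and fix $\alpha_{j-1}<\alpha'<\alpha''<\alpha_j$. Choose $s_1$, larger than the constant $S$ of Lemma~\ref{Ltrap}, with $a(s_1)<\alpha's_1$. The same inequality holds for $a_n$ when $n$ is large. Therefore $a_n(s)<\alpha''s$ for all $s\ge s_1$.

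Let $A$ be a limit function for $u_n$ and $S_n=b_n$. With \eqref{low} we obtain
\[
\min\{\xi,1\}\le A(\xi)\le\min\{\alpha''\xi,1\}.
\]
Put $\xi_*=\inf\{\xi:A(\xi)=1\}\in(0,1]$. By Proposition~\ref{Plim}, $A$ is continuous on $(0,1)$. Hence $A(\xi)\to1$ as $\xi\uparrow\xi_*$, while $A<1$ on $(0,\xi_*)$. So $A$ is not constant on any interval $(\xi_*-\ve,\xi_*)$. By the same proposition there is $\xi_1<\xi_*$ such that
\[
A(\xi_1)/\xi_1=\alpha_k\ \text{ for some }1\le k\le j-1,\qquad 1<1/A(\xi_1)<\lambda_j\le\lambda_k.
\]
Choose good $s_n\sim\xi_1b_n$ for $u_n$. Lemma~\ref{Lsign} applies with the index $k$, with $\alpha=\alpha_k$ and $\gamma=\alpha_k/A(\xi_1)$. Since $u_n\le H(b_n)$, its conclusion holds for all $t\in[t_n,T)$, and by continuity for $t=T$. So the pattern of $u_n(\cdot,T)-\phi_{b_n}$ on $[0,e^{-s_n/2}]$ has at most $k+1\le j$ letters. As $s_n<b_n$, this contradicts (b). The proof is complete.\qed

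\section{Examples of blow-up rates}\label{Sex}

For the nonlinearities $f=e^g$ below, integration by parts as in \cite[Section~4]{FIRT} gives $-\log F\sim g$ and $1-f'F\sim g''/(g')^2$. Hence $1/B=\lim gg''/(g')^2$.

\begin{example}\rm
Let $f(u)=u^re^{u^q}$, where $q>2$ and either $r=0$ or $r\ge1$. Then $(f1)$ holds, $B=q/(q-1)<2$, and $-\log F(u)\sim u^q$. So Corollary~\ref{C1} follows from Theorems~\ref{T1} and \ref{T2}. The second rate is $\alpha_2=2(q-1)/(q-2)$. For $q=3$, equation \eqref{ck} gives $c_0=(1+\sqrt3)^3$ and $p_1=\sqrt3-1$. The first four rates are
\[
1,\qquad4,\qquad10+6\sqrt3,\qquad28+16\sqrt3.
\]
\end{example}

\begin{example}\rm
Let $f(u)=e^{e^u}$. Then $B=1$ and $-\log F(u)\sim e^u$. Every blow-up solution as in Theorem~\ref{T1} satisfies
\[
\|u(t)\|_\infty=\log|\log(T-t)|+\log\alpha_j+o(1)
\]
for some $j$, and every $j$ occurs. Here $\alpha_2=2$, and $\alpha_3\approx4.92$ is the root $c>1$ of $\log c=2(1-1/c)$. For $f(u)=e^{e^{e^u}}$ we again have $B=1$. So the same numbers $\alpha_j$ are exactly the possible limits of $\exp(\exp\|u(t)\|_\infty)/|\log(T-t)|$.
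\end{example}

\end{document}
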